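\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title[A Short Proof of First-Order Depinning]
{Why the Ivy Falls: A Short Proof of First-Order Depinning with Quenched Disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider a polymer whose configuration is the path of a Markov chain, and which receives a reward $u+V_i$ if it is at site 0 at time $i$, the $V_i$ being i.i.d.\ and centered. For Gaussian $V_i$ and a transient chain whose finite excursions have exponential tails, Alexander proved that the quenched and annealed depinning transitions are both discontinuous and occur at different values of $u$. We derive all of these assertions from a single geometric series, using only convexity and the strong law of large numbers. The same computation removes the Gaussian hypothesis.
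\end{abstract}
\maketitle

\section{Introduction} \label{S:intro}

Quenched disorder often rounds off a first-order phase transition, and polymer pinning is one of the few settings where this can be proved. Let $\{X_i\}$ be a Markov chain with law $P^X$, started from a distinguished state 0, and let $\{V_i, i\geq 1\}$ be i.i.d.\ with mean 0. At inverse temperature $\beta>0$ and pinning strength $u\in\RR$, a path $x_{[0,N]}$ is given the weight
\begin{equation} \label{E:weight}
  \exp\left( \beta \sum_{i=1}^N (u+V_i)\delta_{\{x_i=0\}} \right) P^X(x_{[0,N]}),
\end{equation}
where $\delta_A$ is the indicator of $A$. Once $u$ passes a critical value, the polymer spends a positive fraction of its time at 0. For excursion lengths with power-law tails and a broad class of disorder distributions, Giacomin and Toninelli \cite{GT06} showed that this fraction is continuous at the critical point.

Alexander \cite{Al07} found an exception. If the chain is transient, its finite excursions have exponential tails, and the disorder is Gaussian, then the fraction jumps. Moreover the quenched critical point lies strictly above the annealed one. He gave two proofs. The first combines large deviation estimates for the number of returns with a free energy bound adapted from \cite{Al08}. The second obtains the jump by reweighting the excursion law, but needs that same bound to separate the critical points. Both take the annealed transition from \cite{AS06}.

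A quicker explanation of the jump is known. Lacoin \cite[Section 2.3]{La17} remarks that the free energy is the positive part of the free energy with pinned endpoint, and that the latter becomes negative. A formula of this type for pulled polymers is proved by Giacomin and Toninelli in \cite[Proposition 1.1]{GT07}. Our Lemma \ref{L:kink} is this observation with the details supplied. It does not by itself separate the critical points. The tools available for that include the bound from \cite{Al08}, a related bound which Toninelli \cite[Theorem 2.6]{To08} obtained by Gaussian interpolation, and the fractional moment method of \cite{DGLT09}, all developed for power-law tails.

Here we replace these tools by one exact first-moment computation, equation \eqref{E:series}. It locates the annealed critical point, gives both jumps, and separates the critical points. We need no large deviations, renewal theorem, interpolation or subadditivity, and no result from the papers above.

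The computation uses an old device of Morita \cite{Mo64}, applied to pulled copolymers in \cite{IOW04}. Before averaging over the disorder, one multiplies the partition function by $e^{-t(V_1+\dots+V_n)}$, which leaves its almost sure growth rate unchanged. For Gaussian disorder the resulting bound has the same form as Toninelli's. Caravenna and Giacomin \cite{CG05} proved that bounded local corrections of this kind, applied to the whole polymer, cannot improve the annealed bound on the critical point. The obstruction is the path that never returns to 0. We avoid it by \emph{stopping the correction at the last return}. For standard Gaussian $V_i$, the correction then multiplies the mean weight of an excursion of length $m$ by $e^{-\beta t+mt^2/2}$. Since $m$ has exponential tails, the linear term wins for small $t$.

\section{Results} \label{S:results}

Let $E_1\leq\infty$ be the length of the first excursion from 0, and put
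\[
  K(m)=P^X(E_1=m), \qquad p=\sum_{1\leq m<\infty}K(m).
\]
As in \cite{Al07}, the chain is \emph{nontrivially transient} if $0<p<1$, and has \emph{exponential excursion tails} if $K(m)=O(e^{-bm})$ for some $b>0$. In that case
\[
  M_E^f(s)=\frac1p\sum_{1\leq m<\infty}K(m)e^{sm}
\]
is finite and smooth near $s=0$, and $M_E^f(0)=1$. We write $P^V$ and $\langle\cdot\rangle^V$ for probability and expectation over the disorder, and $M_V(\beta)=\langle e^{\beta V_1}\rangle^V$.

Fix $\beta>0$; we suppress it from the notation. The quenched partition function $Z_N(u)$ is the sum of the weights \eqref{E:weight}. The annealed system, defined when $M_V(\beta)<\infty$, is obtained by averaging these weights over the disorder, or equivalently by replacing every $V_i$ with the constant $\beta^{-1}\log M_V(\beta)$. Superscripts $q$ and $a$ distinguish the two systems when necessary. The free energy is
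\[
  f(u)=\limsup_N \frac{1}{\beta N}\log Z_N(u).
\]
In the setting of \cite{Al07} this is a limit \cite{AS06}, though we will not use that fact. Changing finitely many $V_i$ changes $\log Z_N$ by a bounded amount, so $f(u)$ is nonrandom by the zero-one law. Since $f$ is 1-Lipschitz, one null set serves for all $u$.

The function $f$ is convex and nondecreasing. Its one-sided derivatives $C^-(u)\leq C^+(u)$ are the \emph{contact fractions}. (If the fraction of monomers at 0 concentrates at a constant under the Gibbs measure, then by Jensen's inequality that constant lies in $[C^-(u),C^+(u)]$.) The critical point is $u_c=\inf\{u: C^+(u)>0\}$. The transition is \emph{discontinuous} if $u_c$ is finite and $C^+(u_c)>0$, so that the contact fraction is 0 below $u_c$ and bounded away from 0 above it.

The main theorem of \cite{Al07} is the following.

\begin{theorem} \label{T:main}
Let the chain be nontrivially transient with exponential excursion tails, and let the $V_i$ be i.i.d.\ centered Gaussian with positive variance. Then for every $\beta>0$,
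\begin{itemize}
\item[(i)] the transition is discontinuous in both the quenched and the annealed system;
\item[(ii)] $u_c^a<u_c^q$.
\end{itemize}
\end{theorem}

Alexander expected the theorem to extend to all disorder with a finite exponential moment. A small change in our proof confirms this.

\begin{theorem} \label{T:general}
Let the chain be as in Theorem \ref{T:main}, and let the $V_i$ be i.i.d., nonconstant, and of mean 0. Then the quenched transition is discontinuous for every $\beta>0$, and both (i) and (ii) hold whenever $M_V(\beta)<\infty$.
\end{theorem}

\section{Proofs} \label{S:proofs}

Let $Y_n(u)$ be the contribution to $Z_n(u)$ from paths with $x_n=0$. Thus $Y_0=1$, and summing over the return times $\tau_j$ gives
\begin{equation} \label{E:Y}
  Y_n(u)=\sum_{k\geq0}\ \sum_{0=\tau_0<\dots<\tau_k=n}\ \prod_{j=1}^k K(\tau_j-\tau_{j-1})\,e^{\beta(u+V_{\tau_j})}.
\end{equation}
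Define
\[
  \psi(u)=\limsup_n\frac{1}{\beta n}\log Y_n(u).
\]
The next lemma allows constant $V_i$, so it applies to both systems.

\begin{lemma} \label{L:kink}
Let $0<p<1$ and let the $V_i$ be i.i.d.\ and integrable. Almost surely, if $\psi$ takes a negative value, then the transition is discontinuous and $\psi(u)$ has the same sign as $u-u_c$ for every $u$.
\end{lemma}

\begin{proof}
Decomposing at the last return to 0, we have
\[
  Z_N(u)=\sum_{n=0}^N Y_n(u)\,P^X(E_1>N-n).
\]
Each probability here lies in $[1-p,1]$, and $Y_0=1$, so $f=\max(\psi,0)$.

Fix $m$ with $K(m)>0$. Keeping only the term $\tau_j=jm$ in \eqref{E:Y} for the lower bound, and using $Y_n(u)\leq\exp(\beta\sum_{i\leq n}|u+V_i|)$ for the upper bound, we get from the strong law that a.s., for all $u$,
\[
  \frac{u+\langle V_1\rangle^V+\beta^{-1}\log K(m)}{m}\leq\psi(u)\leq |u|+\langle|V_1|\rangle^V .
\]
So $\psi$ is finite and tends to $+\infty$ with $u$. It is convex and nondecreasing, because each $\log Y_n$ is.

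If $\psi(u_1)<0$, then $\psi$ therefore has a zero $u^*>u_1$. By convexity and monotonicity, $\psi<0$ to the left of $u^*$, while
\[
  \psi(u)\geq c(u-u^*)\quad\text{for } u\geq u^*, \qquad\text{where } c=\frac{-\psi(u_1)}{u^*-u_1}>0.
\]
Since $f=\max(\psi,0)$, this shows that $u_c=u^*$ and $C^+(u_c)\geq c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By rescaling $\beta$ and $u$ we may take the variance to be 1. Define $u_0$ by $pe^{\beta u_0}M_V(\beta)=1$, and let $S_n=V_1+\dots+V_n$.

Multiply \eqref{E:Y} by $e^{sn-tS_n}$ and average over the disorder. Different excursions involve disjoint blocks of the $V_i$, so each term factors. An excursion of length $m$ has $m-1$ monomers away from 0 and one at 0, and hence contributes
\[
  K(m)\,e^{sm}\,e^{(m-1)t^2/2}\,e^{\beta u+(\beta-t)^2/2}
  = e^{\beta(u-u_0)-\beta t}\;\frac{K(m)}{p}\,e^{m(s+t^2/2)}.
\]
Summing over $n$ lets the excursion lengths vary freely. All terms being nonnegative, we obtain
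\begin{equation} \label{E:series}
  \left\langle\sum_{n\geq0}Y_n(u)\,e^{sn-tS_n}\right\rangle^V=\sum_{k\geq0}\rho^k,
  \qquad \rho=e^{\beta(u-u_0)-\beta t}\,M_E^f\!\left(s+\frac{t^2}{2}\right).
\end{equation}

\emph{The annealed system.} Take $t=0$, so that the left side of \eqref{E:series} is $\sum_nY_n^a(u)e^{sn}$. If $u<u_0$, then $\rho<1$ for some $s>0$, so $\psi^a(u)<0$. If $u=u_0$ and $s=0$, then $\rho=1$ and the series diverges, so $\psi^a(u_0)\geq0$. By Lemma \ref{L:kink}, the annealed transition is discontinuous and $u_c^a=u_0$.

\emph{The quenched system.} Take $u=u_0$ and $s=t^2$. Then
\[
  \log\rho=-\beta t+\log M_E^f(3t^2/2)=-\beta t+O(t^2),
\]
so we can fix $t>0$ with $\rho<1$. The random series in \eqref{E:series} now has finite mean, so its terms are a.s.\ bounded. Since $S_n/n\to0$ a.s., it follows that
\[
  \beta\psi^q(u_0)\leq-t^2<0.
\]
By Lemma \ref{L:kink}, the quenched transition is discontinuous and $u_c^q>u_0=u_c^a$.
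\end{proof}

\begin{proof}[Proof of Theorem \ref{T:general}]
Suppose first that $M_V(\beta)<\infty$, and define $u_0$ as before. This time let $S_n$ be the sum of the first $n$ of the bounded centered variables $\xi_i=\delta_{\{V_i>0\}}-P^V(V_1>0)$, and set
\[
  \lambda(t)=\log\langle e^{-t\xi_1}\rangle^V,\qquad
  \kappa(t)=\log\frac{\langle e^{\beta V_1-t\xi_1}\rangle^V}{M_V(\beta)}.
\]
The same factorization gives \eqref{E:series} with
\[
  \rho=e^{\beta(u-u_0)+\kappa(t)-\lambda(t)}\,M_E^f(s+\lambda(t)).
\]
The functions $\lambda$ and $\kappa$ are smooth and vanish at 0, and $\lambda'(0)=0$. Also
\[
  -M_V(\beta)\,\kappa'(0)=\operatorname{Cov}\big(\delta_{\{V_1>0\}},e^{\beta V_1}\big)>0,
\]
because $0<P^V(V_1>0)<1$ and $e^{\beta V_1}>1$ exactly when $V_1>0$. The annealed argument is therefore unchanged. At $u=u_0$, $s=t^2$ we have $\log\rho=\kappa'(0)t+O(t^2)$, which is negative for small $t>0$, so the quenched argument is unchanged too.

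For arbitrary $\beta$, Lemma \ref{L:kink} shows that it suffices to find $u$ with $\psi^q(u)<0$. Choose $s>0$ with $M_E^f(s)<\infty$, then $R$ with $\beta\langle(V_1-R)^+\rangle^V<s$, and then $u$ with $pe^{\beta(u+R)}M_E^f(s)<1$. Inserting $V_i\leq R+(V_i-R)^+$ in \eqref{E:Y} gives
\[
  \sum_{n\geq0}Y_n(u)\exp\left(sn-\beta\sum_{i=1}^n(V_i-R)^+\right)
  \leq\sum_{k\geq0}\left(pe^{\beta(u+R)}M_E^f(s)\right)^k<\infty.
\]
By the strong law, $\beta\psi^q(u)\leq\beta\langle(V_1-R)^+\rangle^V-s<0$ a.s.
\end{proof}

\end{document}
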